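\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Si}{S^{1}_{\infty}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{When Homotopic Homeomorphisms of Surfaces are Isotopic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Baer, Epstein and Cantwell--Conlon give sufficient conditions for homotopic homeomorphisms of a surface to be isotopic. We compute, for every surface, the group of isotopy classes of homeomorphisms homotopic to the identity. When the fundamental group is nonabelian, it is a product of groups of automorphisms of countable linear orders, read off from the boundary. On all but 13 surfaces, the same hyperbolic methods decide which homotopies can be deformed to isotopies, also in families, and which proper homotopy equivalences are properly homotopic to homeomorphisms. The last result proves two conjectures of Dickmann, Hoganson and Kwak.
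\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a connected, second countable surface, possibly noncompact or nonorientable, with arbitrary boundary. Building on work of R.~Baer~\cite{Baer}, D.~B.~A.~Epstein~\cite{Ep} shows that a homeomorphism $h$ of $L$ which is homotopic to the identity is isotopic to it if all boundary components are compact (with an orientation condition on four surfaces), or if the homotopy is both proper and boundary preserving. J.~Cantwell and L.~Conlon~\cite[Theorem~5.6]{CC} weaken these hypotheses on all but 13 surfaces. It suffices that $L$ have no simply connected ends, or that the homotopy preserve the boundary, or that $h$ fix the simply connected ends and $L$ not be one of a certain class of connected sums. They also show by example that some hypothesis is needed. R.~Dickmann, H.~Hoganson and S.~Kwak~\cite[Theorem~1.6]{DHK} show that properness alone suffices when $L$ is orientable, of infinite type and properly homotopy equivalent to a graph.

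In this paper we drop all hypotheses and compute the group
$$\KK(L)=\{\text{homeomorphisms of }L\text{ homotopic to }\id_L\}/\text{isotopy}$$
for every surface $L$. Homotopic homeomorphisms of $L$ are always isotopic precisely when $\KK(L)=1$. Throughout, isotopies need not fix the boundary pointwise. A homotopy is \emph{proper} if it is a proper map on $L\times[0,1]$, and \emph{boundary preserving} if each stage maps boundary into boundary.

\begin{definition}\label{fringe}
A \emph{boundary line} is a noncompact component of $\partial L$. Suppose that $\pi_1(L)$ is nonabelian. Two boundary lines belong to the same \emph{fringe} if they are equal or are joined by a properly imbedded arc that cuts off a simply connected subsurface. The fringe is \emph{cyclic} if one of its lines is joined to itself by an arc cutting off a noncompact, simply connected subsurface. Otherwise it is \emph{linear}.
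\end{definition}

The lines of a linear fringe form a linear order $\Lambda$. Those of a cyclic fringe form a cyclic order, which unrolls to a linear order $\Lambda$ with a shift $\tau$. Our main result (Theorem~\ref{main}) is that, when $\pi_1(L)$ is nonabelian,
\begin{equation}\label{formula}
\KK(L)\cong\prod_{\text{linear fringes}}\Aut(\Lambda)\ \times\prod_{\text{cyclic fringes}}\Aut(\Lambda,\tau).
\end{equation}
Here $\Aut(\Lambda)$ is the group of order automorphisms and $\Aut(\Lambda,\tau)$ is the centralizer of $\tau$ in it. Theorems~\ref{main} and~\ref{thirteen} also give $\KK(L)$ for all remaining surfaces.

\begin{example}
Remove from $\R\times[0,\infty)$ the points $(0,n)$, $n=2,3,\dots$, and a closed, nowhere dense subset $Z$ of the boundary. The resulting surface has one fringe, which is linear and is ordered like the components of $\R\sm Z$. If $Z=\Z$, then $\KK(L)\cong\Z$, generated by sliding the boundary one unit. If $Z=\{1,2,\dots\}$, then $\KK(L)=1$, although there are infinitely many simply connected ends. If the components are ordered like the rationals, $\KK(L)$ is the uncountable group $\Aut(\mathbb Q,<)$.
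\end{example}

We work with the hyperbolic metrics introduced in~\cite{CC}.

\begin{definition}
A surface is \emph{standard} if it carries a complete hyperbolic metric with geodesic boundary in which no hyperbolic half plane imbeds isometrically. With such a metric it is a \emph{standard hyperbolic surface}.
\end{definition}

By~\cite[Theorem~5.8]{CC}, only the 13 surfaces listed in Section~\ref{secnon} are not standard. For standard surfaces we prove two further results. Theorem~\ref{families} gives the exact obstruction to deforming a homotopy, or a finite dimensional family of maps, into homeomorphisms. It vanishes if the homotopy is \emph{either} proper \emph{or} boundary preserving. Theorem~\ref{rigid} identifies the proper maps that are properly homotopic to homeomorphisms. It extends the rigidity theorem of S.~Das~\cite{Das}, which concerns orientable surfaces without boundary, and it proves Conjectures~1.5 and~1.7 of~\cite{DHK}. Results in~\cite{CC,DHK,Tappu,Ya} are numbered as in the arXiv versions.

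\section{The Ideal Boundary and its Gaps}\label{secgaps}

Until Section~\ref{secnon}, $L$ and $L'$ are standard hyperbolic surfaces, and primed symbols refer to $L'$. The universal cover $\wt L$ is a closed, convex subset of the Poincar\'e disk $\Delta$, bounded by a locally finite family $B$ of disjoint geodesics. The deck group $G$ acts on $\Delta$ by isometries. We write $\wh L$ for the closure of $\wt L$ in $\Delta\cup\Si$ and call $E=\wh L\cap\Si$ the \emph{ideal boundary}.

Let $r_b$ be the reflection in $b\in B$ and let $R$ be the group generated by these reflections. Then $R$ is the free product of the groups $\langle r_b\rangle$, and $\Gamma=R\rtimes G$ is discrete. The \emph{tiles} $r\wt L$, $r\in R$, cover $\Delta$ and meet in the pattern of a tree along the \emph{walls} $rb$. The quotient map $\pi:\Delta\to\Delta/\Gamma=L$ extends the covering projection. If $\partial L=\emptyset$, then $\Gamma=G$. Otherwise the fundamental group of the double of $L$ has index two in $\Gamma$.

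An \emph{axis} will mean the axis $A$ of a hyperbolic element of $\Gamma$. Its image $\pi(A)$ is compact and, by discreteness, axes with a common endpoint coincide. For standard facts on discrete groups, see~\cite{Be}.

\begin{lemma}\label{dense}
The endpoint pairs of axes are dense in $\Si\times\Si$. Every half plane in $\Delta$ contains a $\Gamma$-translate of any given compact set or geodesic. If $\partial L\ne\emptyset$, then $E$ is nowhere dense and $B$ has at least three elements.
\end{lemma}

\begin{proof}
The limit set of $\Gamma$ is $\Si$, by~\cite[Lemma~2.1 and Theorem~2.5]{CC} applied to $L$ or its double. The first assertion is then a standard property of nonelementary groups. For the second, iterate a hyperbolic element whose attracting point is inside the ideal arc of the half plane and whose repelling point is not an endpoint of the given geodesic.

If $\partial L\ne\emptyset$, it follows that every half plane has a wall in its interior. So $\wt L$ contains no half plane and $E$ is nowhere dense. The elements of $B$ span the components of $\Si\sm E$. There cannot be only one, and if there were only two they would have the same endpoints.
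\end{proof}

In particular, $E$ has at least three points and $G$ acts faithfully on it.

\begin{definition}
A bijection between subsets of $\Si$ is \emph{monotone} if it is the restriction of a homeomorphism of $\Si$. The group of monotone bijections of $E$ is denoted by $\Aut(E)$.
\end{definition}

A bijection between dense subsets of $\Si$ which preserves or reverses cyclic order is monotone. Hence, when the boundaries are nonempty, monotone bijections $E\to E'$ correspond exactly to bijections $B\to B'$ that preserve or reverse cyclic order.

Let $Y\subseteq E$ be the limit set of $G$. The fixed points of nontrivial elements of $G$ form a dense subset of $Y$. If $\partial L=\emptyset$, then $Y=E=\Si$.

\begin{definition}
Suppose that $G\ne1$. A \emph{gap} is a component $J$ of $\Si\sm Y$. We write $G_J$ for its stabilizer in $G$ and $\Lambda_J$ for the nonempty, linearly ordered set of those $b\in B$ whose arcs in $\Si\sm E$ lie in $J$. The group of order automorphisms of $\Lambda_J$ that commute with $G_J$ is denoted by $\cA(J)$.
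\end{definition}

A nontrivial element of $G_J$ has no fixed point in $J$. It therefore acts on $J\cong\R$ as a translation and fixes the endpoints of $J$. Thus $G_J$ is trivial or infinite cyclic, and there are three possibilities.
\begin{enumerate}
\item[(i)] $G_J=1$. We call $J$ \emph{linear}.
\item[(ii)] $G_J\ne1$ and $J\cap E\ne\emptyset$. Then $G_J$ has a generator $\tau$ with $\tau b>b$ for all $b\in\Lambda_J$, and the $\tau$-orbits are unbounded in both directions. We call $J$ \emph{cyclic}.
\item[(iii)] $G_J\ne1$ and $J\cap E=\emptyset$. Then $\Lambda_J$ has a single element, which covers a boundary circle, and $\cA(J)=1$.
\end{enumerate}
In the first two cases the elements of $\Lambda_J$ cover boundary lines. The next lemma shows how to recognize all of this without the metric.

\begin{lemma}\label{topological}
Suppose that $G\ne1$ and let $b,b^*\in B$ be distinct. The following are equivalent.
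\begin{enumerate}
\item Some properly imbedded arc from $b$ to $b^*$ cuts off a closed region $D\subset\wt L$ that projects injectively to $L$.
\item Both lie in one $\Lambda_J$, say with $b<b^*$, and $b^*\le\tau b$ if $J$ is cyclic.
\end{enumerate}
In that case $D$ meets exactly the elements of the interval $[b,b^*]\subseteq\Lambda_J$.
\end{lemma}

\begin{proof}
Assume (1). Each ideal point of $D$ has a neighborhood in $\wh L$ containing at most one point of any $G$-orbit, so it is not in $Y$. Hence the elements of $B$ that meet $D$ form an interval $[b,b^*]$ in one $\Lambda_J$. If $J$ were cyclic and $b^*>\tau b$, then $D$ would contain all of $\tau b$ and part of $b$, contradicting injectivity.

Assume (2). Choose $x\in b$ and $x^*\in b^*$, with $x^*$ preceding $\tau x$ if $b^*=\tau b$. The arc of the boundary circle of $\wh L$ running from $x$ to $x^*$ along $[b,b^*]$ is disjoint from its nontrivial $G$-translates. By convexity, so is the region cut off by the geodesic segment from $x$ to $x^*$.
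\end{proof}

A simply connected subsurface lifts homeomorphically, so we obtain the following.

\begin{corollary}\label{gapfringe}
If $\pi_1(L)$ is nonabelian, projecting $\Lambda_J$ to $L$ gives a bijection between $G$-orbits of linear (respectively, cyclic) gaps and linear (respectively, cyclic) fringes.
\end{corollary}

The order $\Lambda$ attached to a fringe in~\eqref{formula} is $\Lambda_J$, and the corresponding factor is $\cA(J)$.

\section{Extensions to and from the Ideal Boundary}

Call a map $f:L\to L'$ \emph{admissible} if it is proper, induces an isomorphism of fundamental groups, and carries $\partial L$ into $\partial L'$ by a homotopy equivalence. Homeomorphisms are admissible.

\begin{theorem}\label{extend}
Every lift $\wt f$ of an admissible map extends to a continuous map $\wh f:\wh L\to\wh L'$, and $\wh f|E$ is a monotone bijection onto $E'$.
\end{theorem}

\begin{theorem}\label{realize}
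If $\theta:E\to E'$ is a monotone bijection with $\theta G\theta^{-1}=G'$, then some homeomorphism $h:L\to L'$ has a lift with $\wh h|E=\theta$.
\end{theorem}

We begin with Theorem~\ref{extend}. There is an isomorphism $\phi:G\to G'$ with $\wt f\circ g=\phi(g)\circ\wt f$. The elements of $B$ over a boundary component correspond to the cosets of its fundamental group in $G$. Hence $\wt f$ induces an equivariant bijection $b\mapsto b'$ of $B$ onto $B'$. Setting $\phi(r_b)=r_{b'}$ extends $\phi$ to an isomorphism $\Gamma\to\Gamma'$, and
$$F(rx)=\phi(r)\wt f(x),\qquad r\in R,\ x\in\wt L,$$
defines a continuous, $\phi$-equivariant map $F:\Delta\to\Delta$.

The map $F$ is proper. Indeed, if $K'\subset\Delta$ is compact, properness of $f$ gives a compact set $K$ with $F^{-1}(K')\subset\Gamma K$. If $\gamma K$ meets $F^{-1}(K')$, then $\phi(\gamma)F(K)$ meets $K'$, and this happens for only finitely many $\gamma$.

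Call $g\in\Gamma$ \emph{regular} if it has infinite order and both $g$ and $\phi(g)$ preserve orientation. Each of $g$ and $\phi(g)$ is then hyperbolic or parabolic. The square of any element of infinite order is regular. Write $U_\rho(A)$ for the closed $\rho$-neighborhood of $A$.

\begin{lemma}\label{sides}
A regular element $g$ is hyperbolic if and only if $\phi(g)$ is. In that case, if $A$ and $A'$ are their axes, there is $\rho>0$ such that $F$ carries the two components of $\Delta\sm U_\rho(A)$ into different components of $\Delta\sm A'$.
\end{lemma}

\begin{proof}
The map $F$ induces a proper map of open annuli
$$F_g:\Delta/\langle g\rangle\to\Delta/\langle\phi(g)\rangle$$
which is an isomorphism on $\pi_1$. Fix $x_0\in\Delta$. Call an end of the first annulus \emph{thick} if the image of $\Gamma x_0$ accumulates at it, and do likewise in the second with $\Gamma'F(x_0)$. Ends whose neighborhoods contain half planes are thick by Lemma~\ref{dense}. A cusp is not thick, since by discreteness small horoballs at a parabolic point miss any given orbit. So a hyperbolic element gives two thick ends and a parabolic element gives one. Since $F_g$ is proper and maps the image of the one orbit onto that of the other, it maps the set of thick ends onto the set of thick ends.

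First choose a regular $g_0$ with $\phi(g_0)$ hyperbolic. Then $F_{g_0}$ is bijective on ends. Suppose that it misses a point $y$. Two homotopic essential circles near the two ends are sent to essential loops on opposite sides of a core circle through $y$. Such loops are not homotopic in the complement of $y$, a contradiction. Thus $F_{g_0}$ is onto, and so is $F$.

It follows that, for every regular $g$, the proper map $F_g$ is onto and hence bijective on ends. The two annuli therefore have the same number of thick ends, proving the first assertion. In the hyperbolic case, the preimage under $F_g$ of the core geodesic is compact, so it lies within some distance $\rho$ of the core geodesic of the domain. Bijectivity on ends now gives the second assertion.
\end{proof}

Two hyperbolic elements have the same axis exactly when they have a common nontrivial power. So $A\mapsto A'$ is a well defined bijection between the axes of $\Gamma$ and those of $\Gamma'$.

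\begin{proof}[Proof of Theorem~\ref{extend}]
Let $z\in\Si$. Since $F$ is proper, its cluster values at $z$ lie in $\Si$. Suppose that there are two of them. By Lemma~\ref{dense}, infinitely many axes $A'$ separate them. If $z$ is not an endpoint of the corresponding axis $A$, Lemma~\ref{sides} shows that $F$ maps all points near $z$ to one side of $A'$, which is impossible. Thus infinitely many axes end at $z$, contradicting discreteness. So $F$ has a limit $\overline F(z)$ at each $z\in\Si$, and these limits extend it continuously to the closed disk.

Suppose that $z_1\ne z_2$ and $\overline F(z_1)=\overline F(z_2)=w$. For each of the infinitely many axes $A$ separating $z_1$ from $z_2$, Lemma~\ref{sides} puts $w$ in the closure of both sides of $A'$. Then all these $A'$ end at $w$, again a contradiction. Therefore $\overline F$ is injective, hence a homeomorphism of $\Si$.

If the boundaries are empty, we are done. Otherwise $\overline F$ carries the endpoints of each $b$ to those of $b'$. These endpoints are dense in $E$ and $E'$, so $\overline F(E)=E'$.
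\end{proof}

For Theorem~\ref{realize} we use the following result~\cite{DE}.

\begin{theorem}[Douady--Earle]
Each homeomorphism $\psi$ of $\Si$ has an extension to a homeomorphism $\Phi(\psi)$ of the closed disk, in such a way that $\Phi(\alpha\psi\beta)=\alpha\Phi(\psi)\beta$ for all isometries $\alpha,\beta$ of $\Delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{realize}]
Define an isomorphism $\phi:\Gamma\to\Gamma'$ by $\phi(g)=\theta g\theta^{-1}$ for $g\in G$ and $\phi(r_b)=r_{\theta(b)}$ for $b\in B$. Put
$$\overline\theta(re)=\phi(r)\theta(e),\qquad r\in R,\ e\in E.$$
We check that $\overline\theta$ is well defined and treats cyclic order as $\theta$ does, by adding tiles one at a time to $\wt L$.

Suppose that this holds on the set $E_0$ of ideal points of a finite, connected union of tiles. Add the tile $rr_b\wt L$ across a wall $rb$ bounding the union. Its ideal points lie in the closure of the component of $\Si\sm E_0$ spanned by $rb$, and only the endpoints of $rb$ lie in $E_0$. The old and new formulas agree on these two points. The same description applies in the target, with the wall $\phi(r)\theta(b)$. Since $\phi$ preserves word length in $R$, the map $\phi(rr_b)\theta(rr_b)^{-1}$ preserves cyclic order if and only if $\theta$ does. This completes the inductive step.

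The sets $RE$ and $R'E'$ are dense by Lemma~\ref{dense}, so $\overline\theta$ extends to a homeomorphism of $\Si$, and it is $\phi$-equivariant. Then $\Phi(\overline\theta)$ is $\phi$-equivariant too. It carries the fixed line of each reflection $r_b$ to that of $\phi(r_b)$, hence walls to walls and tiles to tiles. Since it sends $E$ to $E'$, it sends $\wt L$ to $\wt L'$, and it descends to the required homeomorphism.
\end{proof}

\begin{remark}
For a homeomorphism of $L$, Theorem~\ref{extend} is~\cite[Theorem~3.1]{CC}, and the idea of trapping ideal points by lifts of closed geodesics comes from there. The new point is that $f$ need not be injective. On surfaces without boundary, the boundary homeomorphism and the Douady--Earle extension are also used together by C.~Tappu~\cite{Tappu}.
\end{remark}

\section{Deforming Homotopies to Isotopies}

Let $C$ be the centralizer of $G$ in $\Aut(E)$. Let $H$ be a homotopy from $\id_L$ to a homeomorphism $h$. Its lift starting at $\id_{\wt L}$ ends at a lift $\wt h$ that commutes with $G$, and we set
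$$\omega(H)=\wh h|E\in C.$$
For a homotopy from a homeomorphism $h_0$ to another, set $\omega(H)=\omega(h_0^{-1}\circ H)$. Deforming $H$ with its two end maps fixed does not change $\omega(H)$.

Given $f:P\times L\to L$, we write $f_p=f(p,\cdot)$. A path $\sigma$ in $P$ determines a homotopy $f_\sigma$.

\begin{theorem}\label{families}
Let $P$ be a connected, finite CW complex, $Q$ a subcomplex and $q_0\in Q$. Let $f:P\times L\to L$ be a map such that $f_q$ is a homeomorphism for each $q\in Q$.
\begin{enumerate}
\item The map $f$ is homotopic rel $Q\times L$ to a family of homeomorphisms if and only if $\omega(f_\sigma)=1$ for every path $\sigma$ from $q_0$ to a point of $Q$.
\item This condition holds if $f$ is proper, and it holds if $f$ is boundary preserving. The deformation can be chosen to have whichever of these two properties $f$ has.
\end{enumerate}
\end{theorem}

Taking $P=[0,1]$ and $Q=\{0,1\}$ gives the following.

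\begin{corollary}\label{onehomotopy}
A homotopy $H$ between homeomorphisms of $L$ can be deformed to an isotopy between them if and only if $\omega(H)=1$. This is always possible if $H$ is proper or boundary preserving.
\end{corollary}

The proof rests on two known theorems. The first is from~\cite[Theorem~4.1]{CC}. For the second, see~\cite{Ha} and~\cite[Theorem~1.1 and Lemma~2.1]{Ya}, where all of the listed exceptions are nonstandard.

\begin{theorem}[Cantwell--Conlon]\label{CCiso}
A homeomorphism $h$ of a standard hyperbolic surface which has a lift with $\wh h|E=\id_E$ is isotopic to the identity.
\end{theorem}

\begin{theorem}[Hamstrom, Yagasaki]\label{HY}
The identity component $\mathcal H_0(L)$ of the homeomorphism group of a standard surface, with the compact-open topology, is contractible.
\end{theorem}

\subsection{Preliminaries}

\begin{lemma}\label{fixY}
Every $c\in C$ fixes $Y$ pointwise.
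\end{lemma}

\begin{proof}
Let $g\in G$ be hyperbolic or parabolic, with attracting and repelling points $g^+$ and $g^-$, possibly equal. Since $E$ has at least three points, we can choose $e\in E$ with $e\ne g^-\ne c(e)$. Then
$$c(g^+)=\lim_{n\to\infty}c(g^ne)=\lim_{n\to\infty}g^nc(e)=g^+.$$
The points $g^+$ are dense in $Y$.
\end{proof}

The \emph{track} of a point $x$ under a homotopy $H$ is the path $H(x,\cdot)$.

\begin{lemma}\label{vanish}
If $H$ is proper or boundary preserving, then $\omega(H)=1$.
\end{lemma}

\begin{proof}
We may assume that $H$ runs from $\id_L$ to $h$. If $\partial L=\emptyset$, then $C=1$ by Lemma~\ref{fixY}, so assume that $\partial L\ne\emptyset$. If $H$ is boundary preserving, its lift keeps each $b\in B$ within itself. Then $\omega(H)$ acts trivially on $B$ and is the identity.

Suppose that $H$ is proper. By Lemma~\ref{fixY}, it is enough to show that $\wh h$ fixes each $e\in E\sm Y$. Since $E$ is nowhere dense, $e$ has arbitrarily small half plane neighborhoods $V$ bounded by geodesics with endpoints outside $E$. Such a geodesic meets $\wt L$ in a compact set $\alpha$. As $x\to e$ in $\wt L$, the point $\pi(x)$ leaves every compact subset of $L$, because $e\notin Y$. By properness, the track of $\pi(x)$ eventually misses $\pi(\alpha)$. The lifted track of $x$ then stays in $V$, so $\wh h(e)\in\overline V$. As $V$ is arbitrarily small, $\wh h(e)=e$.
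\end{proof}

A homotopy with values in $L$ is \emph{geodesic} if its tracks are geodesic segments of constant speed. Since $\wt L$ is convex, any homotopy can be \emph{straightened} to a geodesic one with the same end maps. If a lifted track has its endpoints strictly on the same side of every translate of an axis $A$, then the straightened track misses $\pi(A)$. In particular, this holds if the original track misses $\pi(A)$.

\begin{lemma}\label{proper}
Let $X$ be a locally compact Hausdorff space and $H:X\times[0,1]\to L$ a homotopy whose initial map $H_0$ is proper. Suppose that, for each axis $A$, the tracks of all points outside some compact subset of $X$ miss $\pi(A)$. Then $H$ is proper.
\end{lemma}

\begin{proof}
Let $K\subset L$ be compact and choose a compact disk $D\subset\Delta$ with $K\subset\pi(D)$. By Lemma~\ref{dense}, $D$ lies in the interior of a compact polygon $\Pi$ whose sides lie on axes $A_1,\dots,A_n$. Suppose that the track of $x$ meets $K$ and misses every $\pi(A_i)$. Some $\Gamma$-translate of a lift of this track meets $D$ and misses every $A_i$, so it stays in $\Pi$. Thus $H_0(x)\in\pi(\Pi)$. It follows that the points whose tracks meet $K$ lie in a compact set.
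\end{proof}

\subsection{The proof of Theorem~\ref{families}}

\begin{proof}
Isotopies are boundary preserving. So Lemma~\ref{vanish} gives both the necessity in (1) and the first assertion in (2).

Assume now that every $\omega(f_\sigma)=1$. Composing with $f_{q_0}^{-1}$, we may take $f_{q_0}=\id_L$. If $\sigma$ is a loop at $q_0$, the lift of $f_\sigma$ ends at a deck transformation that is trivial on $E$, hence at the identity. Therefore $f$ lifts to a map $u:P\times\wt L\to\wt L$ with $u_{q_0}=\id$. Each $u_p$ commutes with $G$, and $u_q$ extends by the identity on $E$ for $q\in Q$.

By Theorem~\ref{CCiso}, $q\mapsto f_q$ maps $Q$ into $\mathcal H_0(L)$. By Theorem~\ref{HY}, this map extends to a map $p\mapsto k_p$ of $P$ into $\mathcal H_0(L)$. The family $k$ is proper and boundary preserving. By Lemma~\ref{vanish} and the previous paragraph, it has a lift $v$ with $v_{q_0}=\id$ such that every $v_p$ extends by the identity on $E$. For $q\in Q$, the lifts $u_q$ and $v_q$ of $f_q$ agree on $E$, so they are equal.

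Move $u_p(x)$ to $v_p(x)$ along the geodesic segment joining them. This is equivariant and descends to a homotopy from $f$ to $k$ rel $Q\times L$. If $f$ is boundary preserving, then $u_p(b)\subseteq b$ and $v_p(b)=b$ for all $b\in B$, since $P$ is connected. The homotopy is then boundary preserving.

Finally, suppose that $f$ is proper and let $A$ be an axis. For $\pi(x)$ outside a compact set, the connected sets $u(P\times\{x\})$ and $v(P\times\{x\})$ miss $\Gamma A$. Both contain $x$, so the segment from $u_p(x)$ to $v_p(x)$ misses $\Gamma A$. By Lemma~\ref{proper}, the homotopy is proper.
\end{proof}

\section{Homeomorphisms Homotopic to the Identity}

A torsion free, discrete group of isometries of $\Delta$ is trivial, infinite cyclic or nonelementary. The following theorem therefore covers all standard surfaces.

\begin{theorem}\label{main}
Let $L$ be a standard hyperbolic surface.
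\begin{enumerate}
\item If $G$ is nonabelian, then $\KK(L)\cong\prod_J\cA(J)$, with one gap $J$ chosen for each fringe. That is, formula~\eqref{formula} holds.
\item If $G=1$, then $\KK(L)$ is the group of permutations of the boundary lines that preserve or reverse their cyclic order.
\item If $G$ is generated by a parabolic element or a glide reflection, then $\KK(L)\cong\cA(J)/G_J$ for any gap $J$.
\item Let $G$ be generated by a hyperbolic element $g$. Order the two gaps $J_1,J_2$ in the direction of $g$ and put $\KK^+=(\cA(J_1)\times\cA(J_2))/G$. If some order isomorphism $\Lambda_{J_1}\to\Lambda_{J_2}$ commutes with $g$, then $\KK(L)\cong\KK^+\rtimes\Z/2$. Otherwise $\KK(L)\cong\KK^+$.
\end{enumerate}
\end{theorem}

In (3), $L$ is a half open annulus or a closed M\"obius band with a nonempty, closed, nowhere dense subset of the boundary removed. In (4), it is a closed annulus with such a subset removed.

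\begin{lemma}\label{centralizer}
Let $N$ be the normalizer of $G$ in $\Aut(E)$. The map $h\mapsto\wh h|E$ induces an isomorphism from the group of isotopy classes of homeomorphisms of $L$ onto $N/G$. It carries $\KK(L)$ onto $CG/G\cong C/(C\cap G)$.
\end{lemma}

\begin{proof}
Theorem~\ref{extend} gives a homomorphism from the homeomorphism group to $N/G$, which is onto by Theorem~\ref{realize}. Its kernel is $\mathcal H_0(L)$ by Theorem~\ref{CCiso} and Lemma~\ref{vanish}.

If $h$ is homotopic to the identity, it has a lift with $\wh h|E\in C$. Conversely, such a lift commutes with $G$, because $G$ acts faithfully on $E$. Moving each $x$ to $\wt h(x)$ along a geodesic then descends to a homotopy from $\id_L$ to $h$.
\end{proof}

Let $C^+\subseteq C$ be the subgroup that preserves cyclic order.

\begin{lemma}\label{product}
If $G\ne1$, restriction gives an isomorphism $C^+\cong\prod_J\cA(J)$, with one gap $J$ chosen from each $G$-orbit.
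\end{lemma}

\begin{proof}
If $\partial L=\emptyset$, both sides are trivial. Otherwise, by Lemma~\ref{fixY}, an element $c\in C^+$ preserves every gap, so it restricts to elements $c_J\in\cA(J)$. It acts on $\Lambda_{gJ}$ as $gc_Jg^{-1}$. The sets $\Lambda_{gJ}$ partition $B$, so the $c_J$ determine $c$.

Conversely, let elements $c_J\in\cA(J)$ be given, and define $c$ on $\Lambda_{gJ}$ to be $gc_Jg^{-1}$. This is well defined because $c_J$ commutes with $G_J$. It preserves the order of $\Lambda_{gJ}$, whether or not $g$ preserves orientation. Each $\Lambda_{gJ}$ is an interval in $B$, so $c$ preserves the cyclic order of $B$ and defines an element of $\Aut(E)$. By construction it commutes with $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We compute $C/(C\cap G)$. In (1), the set $Y$ is infinite, so Lemma~\ref{fixY} gives $C=C^+$ and $C\cap G=1$. Gaps of type (iii) contribute trivial factors, and the assertion follows from Lemma~\ref{product} and Corollary~\ref{gapfringe}. In (2), $C=\Aut(E)$.

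In the remaining cases $G\subseteq C$. If the generator is parabolic, there is one gap $J$, and it is cyclic since $B$ has more than one element. No order reversing permutation of $\Lambda_J$ commutes with $\tau$, because $\tau b>b$ for all $b$. Hence $C=C^+\cong\cA(J)$ and $G=G_J$. If the generator $g$ is a glide reflection, it interchanges the two gaps and reverses cyclic order. Hence $C=C^+G$, $C^+\cong\cA(J)$ and $C^+\cap G=\langle g^2\rangle=G_J$. This proves (3).

In (4), $C^+/G\cong\KK^+$. An element of $C\sm C^+$ fixes both points of $Y$, so it interchanges the gaps and gives an order isomorphism $\iota:\Lambda_{J_1}\to\Lambda_{J_2}$ commuting with $g$. Conversely, such an $\iota$ and its inverse define an involution in $C\sm C^+$.
\end{proof}

\begin{corollary}\label{criterion}
Let $L$ be a standard surface with nonabelian fundamental group.
\begin{enumerate}
\item Homotopic homeomorphisms of $L$ are always isotopic if and only if there is no cyclic fringe and no linear fringe has a nontrivial order automorphism.
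\item The elements of $\KK(L)$ that carry each boundary line to itself form a product of copies of $\Z$, one for each cyclic fringe. Each factor is generated by the Dehn twist around that fringe.
\item The group $\KK(L)$ is left orderable. In particular, if $h$ is homotopic to the identity and a nonzero power of $h$ is isotopic to the identity, then so is $h$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a cyclic gap, $1\ne\tau\in\cA(J)$, and (1) follows.

An element as in (2) is trivial on linear gaps and preserves each $\tau$-orbit in a cyclic gap. Multiplying its component in $\cA(J)$ by a power of $\tau$, we may assume that it fixes some $b\in\Lambda_J$. It then preserves each interval $[\tau^nb,\tau^{n+1}b)$. These intervals cover $\Lambda_J$ and each meets every $\tau$-orbit once, so the component is now trivial. Thus the subgroup is $\prod\langle\tau\rangle$. The part of $\wt L$ beyond the geodesic spanning $J$ projects to an annular region containing the fringe. A Dehn twist in this region has a lift commuting with $G$ that acts as $\tau^{\pm1}$ on $\Lambda_J$ and trivially on the other orbits of gaps.

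Finally, a group acting faithfully on a linear order is left orderable, and so is a product of left orderable groups.
\end{proof}

\begin{example}
Every countable family of fringes occurs. Take disjoint closed disks $D_i$ in the sphere, converging to a point $\infty$ if there are infinitely many. Remove their interiors, the point $\infty$ and two further points.

To produce a given countable cyclic order at $D_i$, arrange disjoint open arcs with dense union on $\partial D_i$ in that order and remove the rest of the circle. To produce a given countable linear order, first remove a point $z\in\partial D_i$ and a sequence of interior points converging to $z$. Then proceed in the same way on the line $\partial D_i\sm\{z\}$. An arc joining different circles does not separate, so these are exactly the fringes. Thus every countable product of the form~\eqref{formula} is some $\KK(L)$.
\end{example}

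\begin{remark}
If $L$ has no simply connected ends, then $E=Y$ by~\cite[Theorem~2.5]{CC}, so each $\Lambda_J$ is a single point. This is the first case of~\cite[Theorem~5.6]{CC}. The twists in Corollary~\ref{criterion} appear in~\cite[Example~5.4]{CC} and, as twists about degenerate boundary chains, in~\cite{Di}. Their fractional versions appear in~\cite{DHK}, where they are attributed to V.~Disarlo. Part (3) of Theorem~\ref{main} shows that the projective plane should be excluded as a summand in~\cite[Example~5.4]{CC}. There the twisting curve bounds a M\"obius band and the twist is isotopic to the identity.
\end{remark}

\section{Proper Homotopy Equivalences}

By Corollary~\ref{onehomotopy}, a proper homotopy class contains at most one isotopy class of homeomorphisms. We now determine when it contains one.

\begin{theorem}\label{rigid}
Let $f:L\to L'$ be a proper map of standard surfaces that induces an isomorphism of fundamental groups. Then $f$ is properly homotopic to a homeomorphism $h$ if and only if there is a homeomorphism $k:\partial L\to\partial L'$ such that, for each component $s$ of $\partial L$, the maps $f|s$ and $k|s$ are properly homotopic in $L'$. In that case $h$ is unique up to isotopy and can be chosen with $h|\partial L=k$.
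\end{theorem}

No compatibility is assumed among the homotopies on the various components, of which there may be infinitely many. The first lemma supplies it.

\begin{lemma}\label{joint}
If such a $k$ exists, $f$ is properly homotopic to an admissible map that agrees with $k$ on $\partial L$.
\end{lemma}

\begin{proof}
Straighten the given homotopies. Together they form a geodesic homotopy $H:\partial L\times[0,1]\to L'$ from $f|\partial L$ to $k$. We verify the hypothesis of Lemma~\ref{proper} for an axis $A$ of $\Gamma'$. On each single component $s$, the tracks miss $\pi'(A)$ outside a compact subset of $s$, since this was true before straightening. Because $f$ and $k$ are proper, both $f(s)$ and $k(s)$ miss $\pi'(A)$ for all but finitely many $s$. It suffices to show that, for such an $s$, no track meets $\pi'(A)$.

Lift $H$ to the universal cover of $s$. It joins a curve $\beta$ to a geodesic $b'\in B'$, and both are disjoint from every translate $\gamma A$. We claim that they lie on the same side of $\gamma A$. If $s$ is a line, this follows by looking at the track of a point far out in $s$. If $s$ is a circle, the tracks have bounded length. Were $\beta$ and $b'$ on opposite sides, $b'$ would then lie within bounded distance of $\gamma A$ and so coincide with it, a contradiction. This proves the claim, and the geodesic tracks miss $\gamma A$.

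Thus $H$ is proper. A closed collar of $\partial L$ gives a proper retraction of $L\times[0,1]$ onto $(L\times\{0\})\cup(\partial L\times[0,1])$, so $H$ extends to a proper homotopy of $f$. Its final map is admissible.
\end{proof}

\begin{lemma}\label{admissible}
Every admissible map $f:L\to L'$ is homotopic to a homeomorphism by a proper, boundary preserving homotopy.
\end{lemma}

\begin{proof}
By Theorems~\ref{extend} and~\ref{realize}, there is a homeomorphism $h$ with a lift satisfying $\wh h|E=\wh f|E$. The two lifts induce the same isomorphism $G\to G'$ and the same bijection $B\to B'$. Hence the geodesic homotopy between them descends to a boundary preserving homotopy from $f$ to $h$.

Extend the lifts by reflection to maps $F,F_1:\Delta\to\Delta$ as in the proof of Theorem~\ref{extend}. They are equivariant for the same isomorphism $\Gamma\to\Gamma'$. Their boundary homeomorphisms agree on $RE$, hence everywhere. Let $A'$ be an axis of $\Gamma'$, corresponding to the axis $A$ of $\Gamma$, and choose $\rho$ in Lemma~\ref{sides} large enough for both maps. Since their boundary values agree, they send each component of $\Delta\sm U_\rho(A)$ to the same side of $A'$. By equivariance, if $\pi(x)$ is outside the compact set $\pi(U_\rho(A))$, then $F(x)$ and $F_1(x)$ lie strictly on the same side of every translate of $A'$. By Lemma~\ref{proper}, the homotopy is proper.
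\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
For necessity, take $k=h|\partial L$. Conversely, the two lemmas give a homeomorphism $h$ properly homotopic to $f$, with $h|\partial L$ properly homotopic to $k$ within $\partial L'$. Then $k\circ h^{-1}$ preserves each component of $\partial L'$ and its orientation, so it is isotopic to the identity of $\partial L'$. Extending this isotopy over a closed collar, we arrange that $h|\partial L=k$. Uniqueness follows from Corollary~\ref{onehomotopy}.
\end{proof}

The two parts of the next corollary are Conjectures~1.5 and~1.7 of~\cite{DHK}. Homotopy of lines is understood to be proper, since otherwise the condition on lines would be vacuous.

\begin{corollary}
Let $S$ be an orientable surface of infinite type and $\psi:S\to\mathcal G$ a proper homotopy equivalence to a locally finite graph. Let $\mathcal B$ be the set of proper homotopy classes of the closed curves and lines $\psi|s$, where $s$ runs over the components of $\partial S$. Let $a$ be a proper homotopy equivalence of $\mathcal G$ to itself.
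\begin{enumerate}
\item The proper homotopy class of $a$ is induced by a homeomorphism fixing $\partial S$ pointwise if and only if $a$ fixes each element of $\mathcal B$ together with its orientation.
\item It is induced by a homeomorphism of $S$ if and only if $a$ permutes $\mathcal B$, orientations being ignored.
\end{enumerate}
\end{corollary}

\begin{proof}
Necessity is clear. The surface $S$ is standard, since its fundamental group is not finitely generated. Conjugating $a$ by $\psi$ gives a proper homotopy equivalence $f$ of $S$. For (1), apply Theorem~\ref{rigid} with $k=\id$.

For (2), note that distinct components of $\partial S$ are not properly homotopic, in either orientation. Indeed, lift such a homotopy to one joining $b,b^*\in B$. For circles, $b$ and $b^*$ are a bounded distance apart, so they are equal. For lines, the tracks of far out points miss any given axis, so no axis separates an endpoint of $b$ from the corresponding endpoint of $b^*$. By Lemma~\ref{dense}, again $b=b^*$. Thus the permutation of $\mathcal B$ is a permutation of the components of $\partial S$. It is realized by a homeomorphism $k$ as in Theorem~\ref{rigid}.
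\end{proof}

\begin{remark}
For orientable surfaces without boundary, Theorem~\ref{rigid} is due to Das~\cite{Das} in the noncompact case and is the Dehn--Nielsen--Baer theorem in the compact case. Das works with transverse preimages of curves, whereas the proof here takes place at infinity. As he observes, the map $z\mapsto z^2$ of the plane shows that some surfaces must be excluded. We do not claim Theorems~\ref{families} and~\ref{rigid} for nonstandard surfaces.
\end{remark}

\section{The Thirteen Nonstandard Surfaces}\label{secnon}

The following table lists the nonstandard surfaces~\cite[Theorem~5.8]{CC} and completes the computation of $\KK(L)$. Since the Klein bottle is the only one with nonabelian fundamental group, it also shows that~\eqref{formula} holds without assuming $L$ standard.

\begin{theorem}\label{thirteen}
For the nonstandard surfaces, $\KK(L)$ is as follows.
\begin{center}
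\begin{tabular}{l|c}
$L$ & $\KK(L)$\\ \hline
sphere, projective plane, torus, Klein bottle & $1$\\
open M\"obius band, closed M\"obius band, half open annulus & $1$\\
open disk, closed disk, open annulus, closed annulus & $\Z/2$\\
half plane $\R\times[0,\infty)$ & $\Z/2$\\
strip $\R\times[-1,1]$ & $\Z/2\times\Z/2$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
The first eleven surfaces have compact boundary. By Epstein's theorem (see~\cite{Ep} and~\cite[Theorem~5.1]{CC}), a homeomorphism of one of them which is homotopic to the identity is isotopic to it, provided that it preserves orientation in the four cases of the third row. In those four cases there is an orientation reversing homeomorphism homotopic to the identity, namely a reflection of the disk or the reflection of the annulus in its core circle.

The half plane and the strip are contractible, so all their homeomorphisms are homotopic. Adding the ends gives a closed disk with one or two marked boundary points. By Alexander's trick, an isotopy class is determined by its effect on the orientation and on these points. The classes are represented by $(x,y)\mapsto(\pm x,y)$ on the half plane and by $(x,y)\mapsto(\pm x,\pm y)$ on the strip.
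\end{proof}

We conclude that either one of Epstein's two conditions on the homotopy suffices by itself, with exactly four exceptions each.

\begin{corollary}
Let $L$ be any surface.
\begin{enumerate}
\item Properly homotopic homeomorphisms of $L$ are always isotopic if and only if $L$ is not the closed disk, the closed annulus, the half plane or the strip.
\item Homeomorphisms of $L$ joined by a boundary preserving homotopy are always isotopic if and only if $L$ is not the open disk, the open annulus, the half plane or the strip.
\end{enumerate}
\end{corollary}

\begin{proof}
By Corollary~\ref{onehomotopy} and Theorem~\ref{thirteen}, only six surfaces need to be examined.

On the closed disk and the closed annulus every homotopy is proper. The reflection reverses the boundary circle or interchanges the two boundary circles, so no homotopy to the identity preserves the boundary. On the open disk and the open annulus every homotopy is boundary preserving. The reflection has proper degree $-1$, so no homotopy to the identity is proper.

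On the half plane and the strip, the linear homotopy from $(x,y)\mapsto(-x,y)$ to the identity preserves the boundary. On the strip, the linear homotopy from $(x,y)\mapsto(x,-y)$ to the identity is proper. On the half plane, the linear homotopies from the two maps $(x,y)\mapsto(\pm x,y)$ to $(x,y)\mapsto(0,|x|+y)$ preserve $|x|+y$, so they are proper.
\end{proof}

\end{document}
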